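\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}} \newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}} \newcommand{\TT}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}} \newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}} \newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}} \newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}} \newcommand{\kan}{\mathfrak{K}}
\newcommand{\tits}{\mathfrak{T}} \newcommand{\DD}{\mathbf{D}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PO}{\mathrm{PO}} \newcommand{\PSp}{\mathrm{PSp}}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Der}{Der} \DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad} \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

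\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fine gradings on simple Kantor pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fine abelian group gradings on all finite-dimensional simple Kantor pairs over an algebraically closed field of characteristic not $2$ or $3$ are determined up to equivalence. The classification also holds in characteristic $3$ for the pairs of Chevalley type, types $A_2$ and $G_2$ excepted. The thirteen exceptional pairs carry $42$ fine gradings in total. The proof rests on a comparison between characteristics $p$ and $0$. This comparison also classifies the fine gradings on the simple Lie algebras of types $E_6$, $E_7$, $E_8$ in every odd characteristic, and it reduces the problem for Kantor triple systems to characteristic $0$.
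\end{abstract}

\maketitle

\section{Introduction}

Kantor pairs serve as coordinates for $5$-graded Lie algebras. In such an algebra
$$L=L^{-2}\oplus L^{-1}\oplus L^{0}\oplus L^{1}\oplus L^{2},$$
the double bracket makes $(L^1,L^{-1})$ a Kantor pair, and each Kantor pair $\cV$ comes in this way from its Kantor Lie algebra $\kan(\cV)$. Gradings on $\cV$ extend to $\kan(\cV)$.

Aranda-Orna and C\'ordova-Mart\'inez \cite{AC21} classified the fine gradings on the four Kantor pairs, and the four triple systems, attached to Hurwitz algebras. The two exceptional Jordan pairs had been treated in \cite{Ara17}. The gradings on the octonion triple system are known up to isomorphism \cite{DET21}, and the automorphism group schemes of the pairs of associative central simple structurable algebras are studied in \cite{ACD26}.

Our aim is to pass from the Hurwitz pairs to \emph{all} finite-dimensional simple Kantor pairs. Theorems~\ref{th.classical}, \ref{th.D4} and \ref{th.exceptional} list their fine gradings, without repetitions, in every characteristic other than $2$ and $3$. In characteristic $3$ they cover the pairs of Chevalley type other than $A_2$ and $G_2$. The simple Jordan pairs and the pairs of the simple structurable algebras, such as the bi-octonion and Brown algebras, are special cases.

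We take as known the fine gradings on the complex simple Lie algebras \cite{Eld10,EK13,DV16,Yu16}. Two further steps are needed. One is to decide which of them restrict to a given pair, and in how many inequivalent ways. For this we use the root system that Elduque \cite{Eld15} attached to a fine grading. The other is to reach positive characteristic, where the classification for the Lie algebras of type $E$ is recorded as open in \cite{DE14}. We prove that the fine gradings in characteristic $p$ are the complex ones whose universal group has no $p$-torsion. Our argument adapts Larsen's lifting theorem for finite subgroups of order prime to $p$ \cite[Theorem~A.12]{GR98}. For gradings by cyclic groups, a comparison between characteristics is due to Kochetov and Yadav \cite{KY26}.

\medskip

The base field $\FF$ is algebraically closed of characteristic $p\neq2$. Conditions such as ``$p\nmid n$'' or ``without $p$-torsion'' are void if $p=0$. Algebras and pairs are finite-dimensional, and grading groups are abelian.

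\smallskip

The sections are arranged in the following way.

Section~\ref{s.defs} fixes notation and recalls the list of simple Kantor pairs. The comparison between characteristics is proved in Section~\ref{s.general}. In Section~\ref{s.aut} we describe the automorphism group schemes and turn the classification into a problem on orbits of cocharacters, which is solved in Section~\ref{s.class}.

Section~\ref{s.weyl} deals with Weyl groups and with the Lie algebras. In Section~\ref{s.triple} we show how the fine gradings on triple systems arise from those on pairs. For triple systems we obtain a reduction only, and not an irredundant list.

\section{Definitions and preliminaries}\label{s.defs}

\subsection{Gradings and quasitori}

We follow \cite[\S2]{AC21} for Kantor systems, the Kantor construction, and the vocabulary of gradings.

Write $\DD(U)$ for the diagonalizable group scheme whose character group is the finitely generated abelian group $U$. Over $\FF$, it is smooth exactly when $U$ has no $p$-torsion, and it is then called a \emph{quasitorus}. So a quasitorus $Q$ is the direct product of the torus $Q^\circ$ and a finite abelian group of order prime to $p$. Its characters and cocharacters form the groups $X(Q)$ and $X_*(Q)$. Component groups are denoted by $\pi_0$.

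The following dictionary \cite[\S1.4]{EK13} applies to algebras, pairs and triple systems $\mathcal{A}$ alike. The $U$-gradings on $\mathcal{A}$ are the homomorphisms $\DD(U)\to\AAut(\mathcal{A})$. The equivalence classes of fine gradings correspond to the conjugacy classes of maximal diagonalizable subgroup schemes of $\AAut(\mathcal{A})$. If $\Gamma$ corresponds to $Q$, then its universal group is $X(Q)$, and its Weyl group $\cW(\Gamma)$ is the image of the normalizer of $Q$ in $\Aut X(Q)$.

\subsection{Simple Kantor pairs}

\begin{notation}\label{not.main}
Let $\Phi$ be an irreducible reduced root system, with base $\Pi$ numbered as in Bourbaki. \emph{If $p=3$, we assume that $\Phi$ is not of type $A_2$ or $G_2$.} Let $G^\circ$ be the split adjoint group of type $\Phi$, let $\Delta$ be the group of diagram automorphisms, and put $G=G^\circ\rtimes\Delta$. The derived algebra $\g$ of $\Lie(G^\circ)$ over $\FF$ is simple \cite{Ste61}, and it is generated by the root vectors $e_{\pm\alpha}$, $\alpha\in\Pi$.
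\end{notation}

\begin{df}
Let $S\subseteq\Pi$ be nonempty, and suppose that the coefficients of its elements in the highest root add up to at most $2$. Let $\lambda_S$ be the cocharacter with value $1$ on $S$ and $0$ on $\Pi\setminus S$. It defines a $5$-grading $\g=\bigoplus_i\g^i$. We call $\cV(\Phi,S):=(\g^1,\g^{-1})$ a Kantor pair \emph{of Chevalley type}.
\end{df}

Subsets in the same $\Delta$-orbit give isomorphic pairs. A dominant cocharacter that defines a $5$-grading with $\g^1\neq0$ is some $\lambda_S$, because the value $2$ on one simple root would force the value $0$ on the others.

For $p\neq2,3$, the Kantor Lie algebra of a simple Kantor pair is simple \cite[\S4]{AFS17}, and Stavrova \cite{Sta17} proved that a simple Lie algebra with a nontrivial $5$-grading is one of the algebras $\g$. This gives the following known result (see also \cite{AF17}).

\begin{theorem}\label{th.simple}
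If $p\neq2,3$, every simple Kantor pair over $\FF$ is isomorphic to some $\cV(\Phi,S)$. \qed
\end{theorem}

\section{Generalities on quasitori}\label{s.general}

The next lemma collects standard facts. For connected groups, a more general form of part 2) is \cite[Theorem~B.1]{BCT22}.

\begin{lemma}\label{le.centralizer}
Let $H$ be a smooth affine algebraic group over $\FF$.\\
1) Every diagonalizable subgroup scheme of $H$ lies in a quasitorus.\\
2) Suppose that $H^\circ$ is reductive and that $Q\leq H$ is a quasitorus. Then $C_H(Q)^\circ$ is reductive, and every prime divisor of $|\pi_0(C_H(Q))|$ divides $|\pi_0(H)|\,|\pi_0(Q)|$.
\end{lemma}
\begin{proof}
1) If $Q$ is diagonalizable, then $C=C_H(Q)$ is smooth. Let $\TT$ be a maximal torus of $C$. The subgroup $Q^\circ$ is central in $C^\circ$, so it lies in the Cartan subgroup $C_{C^\circ}(\TT)$, which is the direct product of $\TT$ and a unipotent group. Hence $Q^\circ\leq\TT$. The diagonalizable group $Q\TT$ is then smooth, since $Q\TT/\TT$ is \'etale.

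2) Let $\sigma$ be an automorphism of order $n$, $p\nmid n$, of a connected reductive group $M$. It lifts to the cover $\widetilde M=M_{\rm sc}\times Z$ of $M$, where $M_{\rm sc}$ is semisimple and simply connected and $Z=Z(M)^\circ$. If $N$ is the finite central kernel on points, there is an exact sequence of groups
$$\widetilde M^\sigma\longrightarrow M^\sigma\longrightarrow H^1(\langle\sigma\rangle,N).$$
The last term is killed by $n$. The group $M_{\rm sc}^\sigma$ is connected and reductive \cite[\S8]{Ste68}. The group $\pi_0(Z^\sigma)$ is killed by $n$, because for $z\in Z^\sigma$ the element $z^n$ lies in the connected image of the norm map of $Z$. So $(M^\sigma)^\circ$ is reductive, and the prime divisors of $|\pi_0(M^\sigma)|$ divide $n$.

Now write $Q=Q^\circ\times\langle\sigma_1,\dots,\sigma_k\rangle$, and set $M_0=C_{H^\circ}(Q^\circ)$ and $M_i=(M_{i-1}^{\sigma_i})^\circ$. These groups are connected and reductive, and $M_k=C^\circ$, where $C=C_H(Q)$. The quotient $C/(C\cap M_0)$ embeds in $\pi_0(H)$, and $(C\cap M_{i-1})/(C\cap M_i)$ embeds in $\pi_0(M_{i-1}^{\sigma_i})$. The claim follows.
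\end{proof}

\begin{notation}
In the rest of this section $p>0$ and $H=H^\circ\rtimes\Omega$. Here $H^\circ$ is a split reductive group scheme over $\ZZ$, and $\Omega$ is a finite group acting on it and preserving a split maximal torus $\TT$. For an algebraically closed field $E$, let $\cH(U,E)$ be the set of $H(E)$-conjugacy classes of homomorphisms $\DD(U)_E\to H_E$.
\end{notation}

\begin{proposition}\label{pr.lift}
There are bijections $\cH(U,\FF)\to\cH(U,\CC)$, for all finitely generated abelian groups $U$ without $p$-torsion, which are natural in $U$. Corresponding homomorphisms have the same weight multiplicities on each $H$-module that is free of finite rank over $\ZZ$.
\end{proposition}
\begin{proof}
By \cite[Exp.~XI, 4.2, 5.1, 5.2]{SGA3}, the homomorphisms $\DD(U)\to H$ form a smooth $\ZZ$-scheme $Y$, and the transporter between two of them, over any base, is a smooth closed subscheme of $H$. So the orbit maps $H_E\to Y_E$ are smooth, and
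\begin{equation}\label{eq.open}
\text{every orbit is open and closed in $Y_E$.}
\end{equation}
In particular, $\cH(U,E)$ does not change under algebraically closed extensions of $E$.

Let $R$ be the ring of Witt vectors of $\FF$ and $K$ its field of fractions. Fixing embeddings of $\overline{\mathbb{Q}}$, we identify $\cH(U,\CC)$ with $\cH(U,\overline K)$. By smoothness and Hensel's lemma, a homomorphism over $\FF$ lifts to $R$, and lifts of conjugate homomorphisms are conjugate under $H(R)$. This defines a map $\cH(U,\FF)\to\cH(U,\overline K)$. It is natural in $U$. It preserves multiplicities, because weight spaces over $R$ are free.

\emph{Injectivity.} Let $u,v\in Y(R)$ be conjugate over $\overline K$, and hence over a finite extension $K'$ of $K$. Let $R'$ be the valuation ring of $K'$ and $\varpi$ a uniformizer. The Cartan decomposition \cite[4.4.3]{BT72} gives
$$H(K')=\bigcup_{\mu\in X_*(\TT)}H(R')\,\mu(\varpi)\,H(R').$$
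After conjugating $u$ and $v$ by elements of $H(R')$, we have $v=\mu(\varpi)u\mu(\varpi)^{-1}$.

Choose a closed embedding $H_{R'}\to\GL(M)$ and grade $M=\bigoplus M_i$ by $\mu$. The matrix blocks of $u$ and $v$ have entries in the group algebra $R'U$, and $v_{ij}=\varpi^{i-j}u_{ij}$. So their reductions satisfy
$$\bar u_{ij}=0\ \ (i<j),\qquad \bar v_{ij}=0\ \ (i>j),\qquad \bar u_{ii}=\bar v_{ii}.$$
Hence $t\mapsto\mu(t)\bar u\mu(t)^{-1}$ and $t\mapsto\mu(t)^{-1}\bar v\mu(t)$ extend to morphisms $\mathbb{A}^1\to Y_\FF$ with the same value at $0$. By \eqref{eq.open}, $\bar u$ and $\bar v$ are conjugate.

\emph{Surjectivity.} Over $R$ we have $\DD(U)=D\times A$, where $D$ is a split torus and $A$ is constant of order $n$ prime to $p$. Let $u\in Y(\overline K)$. The finite abelian group $u(A)$ normalizes a maximal torus of the connected reductive group $C_{H^\circ}(u(D))$, by \cite[II.5.16]{SS70}. This torus contains $u(D)$ and is maximal in $H^\circ$, so we may assume that it is $\TT$. Then $u|_D$ is defined over $R$, and $u(A)\subseteq N(\overline K)=\TT(\overline K)N(R)$, where $N=N_H(\TT)$.

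Write $u(a)=t_an_a$ accordingly. The classes of the $t_a$ form a $1$-cocycle of $A$ with values in $P=\TT(\overline K)/\TT(R)$. Both $\overline K^\times$ and $R^\times$ are $n$-divisible, and they have the same $n$-torsion. So $P$ is uniquely $n$-divisible and $H^1(A,P)=0$. Therefore conjugation by some element of $\TT(\overline K)$ moves $u(A)$ into $N(R)$. It does not change $u|_D$, so the resulting homomorphism is defined over $R$.
\end{proof}

\begin{theorem}\label{th.transfer}
Assume that $p\nmid|\Omega|$. The conjugacy classes of maximal diagonalizable subgroup schemes of $H_\FF$ are in bijection with the conjugacy classes of those maximal quasitori $Q$ of $H_\CC$ for which $X(Q)$ has no $p$-torsion. The bijection preserves the character group, the image of the normalizer in its automorphism group, and the weight multiplicities of Proposition~\ref{pr.lift}.
\end{theorem}
\begin{proof}
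Over either field, call a diagonalizable subgroup \emph{tame} if its character group has no $p$-torsion. A homomorphism $u$ from $\DD(U)$ is an embedding exactly when its weights on a faithful module generate $U$. So the bijections of Proposition~\ref{pr.lift} preserve embeddings. By naturality they commute with $\Aut(U)$, and they preserve the property that $u$ extends to an embedding of a larger $\DD(U')$, with $U'$ without $p$-torsion. They therefore match the conjugacy classes of maximal tame subgroups over $\FF$ and over $\CC$. The image of the normalizer is preserved, as it is the stabilizer in $\Aut(U)$ of the class of $u$.

Over $\FF$, the maximal tame subgroups are the maximal diagonalizable ones, by Lemma~\ref{le.centralizer}.1). It remains to see that a maximal tame subgroup $Q$ over $\CC$ is a maximal quasitorus. Put $C=C_H(Q)$. The product of $Q$ with a torus of $C$ is tame, so $Q^\circ$ is a maximal torus of the reductive group $C^\circ$. It is central, and thus $C^\circ=Q^\circ$. By Lemma~\ref{le.centralizer}.2), $C/Q^\circ$ has order prime to $p$. Hence $\langle Q,c\rangle$ is a tame quasitorus for each $c\in C$, and $C=Q$.
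\end{proof}

\section{Automorphisms and orbits}\label{s.aut}

From now on $\cV=\cV(\Phi,S)$. Let $L_S=C_{G^\circ}(\lambda_S)$, and let $\Delta_S$ be the stabilizer of $S$ in $\Delta$. Distinct dominant cocharacters are not $G^\circ$-conjugate, so
$$G_S:=C_G(\lambda_S)=L_S\rtimes\Delta_S.$$
This group is of the kind considered in Section~\ref{s.general}. We have $|\Delta_S|\leq2$ unless $(\Phi,S)=(D_4,\{\alpha_2\})$.

The first assertion below is due to Steinberg \cite{Ste61} on points, and appears in \cite{KY26} for group schemes. We include a proof of smoothness.

\begin{proposition}\label{pr.aut}
We have $\AAut(\g)=G$, $\kan(\cV)\cong\g$ and $\AAut(\cV)=G_S$.
\end{proposition}
\begin{proof}
The morphism $G\to\AAut(\g)$ is bijective on $\FF$-points \cite{Ste61}, and it is injective on Lie algebras since $G^\circ$ is adjoint. So it suffices to show that $\dim\Der(\g)\leq|\Pi|+|\Phi|$. Grade $\Der(\g)$ by the root lattice. A derivation of degree $0$ multiplies $e_\alpha$ and $e_{-\alpha}$ by opposite scalars, so such derivations form a space of dimension at most $|\Pi|$.

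Let $d\neq0$ have degree $\mu\neq0$. If $\mu(h)\neq0$ in $\FF$ for some coroot $h$, then $d$ is inner, because $\mu(h)d=[\ad h,d]=-\ad d(h)$. Otherwise $p>0$ and $\mu=p\omega$ for a weight $\omega$. Give the long roots squared length $2$. As $\mu$ is a difference of two elements of $\Phi\cup\{0\}$, we have $|\omega|^2\leq8/p^2$. This is smaller than the squared length of a short root, so $\omega$ is not in the root lattice. Thus either $\Phi=E_6$ and $p=3$, or $\Phi=A_n$ with $p\mid n+1$ and $n\geq4$. In $E_6$ the nonzero weights have squared length at least $4/3$, which is too large. In $A_n$ the coordinates of $\mu$ lie in $[-2,2]$ and are congruent modulo $p$, and one of them is zero, so $\mu=0$. Both cases are impossible, and the bound follows.

The subalgebra generated by $\g^{\pm1}$ is normalized by all $e_{\pm\alpha}$, $\alpha\in\Pi$, so it is $\g$. Hence $\g^{-2}\oplus\g^0\oplus\g^2$ is spanned by brackets of elements of $\g^{-1}\oplus\g^1$, and it acts faithfully on that space. This identifies $\g$ with $\kan(\cV)$. Over any commutative $\FF$-algebra, the automorphisms of $\cV$ then extend uniquely to degree-preserving automorphisms of $\g$. So $\AAut(\cV)=C_G(\lambda_S)$.
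\end{proof}

\begin{proposition}\label{pr.orbits}
Let $H\leq G$ contain $G^\circ$ and $G_S$. For a maximal quasitorus $Q$ of $H$, put
$$\Lambda(Q)=\{\lambda\in X_*(Q)\mid\lambda\text{ is $H$-conjugate to }\lambda_S\}.$$
The equivalence classes of fine gradings on $\cV$ are in bijection with the disjoint union of the sets $\Lambda(Q)/N_H(Q)$, where $Q$ runs over the maximal quasitori of $H$ up to conjugacy. The grading attached to $(Q,\lambda)$ is the weight decomposition under $Q$ of the components of $\lambda$-degree $\pm1$ of $\g$, and its universal group is $X(Q)$.
\end{proposition}
\begin{proof}
The image of $\lambda_S$ is central in $G_S$, and a quasitorus of $H$ containing it lies in $G_S$. So the maximal quasitori of $G_S$ are the maximal quasitori $Q$ of $H$ with $\lambda_S\in X_*(Q)$. Since $G_S=C_H(\lambda_S)$, their $G_S$-classes correspond to the $H$-classes of pairs $(Q,\lambda)$ with $\lambda\in\Lambda(Q)$. Now apply Proposition~\ref{pr.aut} and Lemma~\ref{le.centralizer}.1).
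\end{proof}

The reflections in the next proof, and part 1), come from \cite{Eld15}.

\begin{lemma}\label{le.fusion}
Let $\FF=\CC$, let $G^\circ\leq H\leq G$, and let $\g=\bigoplus_u\g_u$ be the weight decomposition under a maximal quasitorus $Q$ of $H$.\\
1) If $u$ is nontrivial on $Q^\circ$, then $\dim\g_u\leq1$.\\
2) Two cocharacters of $Q$ that are conjugate under $G^\circ$ are conjugate under $N_{G^\circ}(Q)$.
\end{lemma}
\begin{proof}
By maximality $C_H(Q)^\circ=Q^\circ$, so $\g_0=\Lie(Q^\circ)$. The Killing form $\kappa$ is positive definite on $X_*(Q)\otimes\mathbb{R}\subseteq\g_0$. Let $u$ be a weight whose restriction $\bar u$ to $Q^\circ$ is nontrivial, and let $t_u\in\g_0$ be dual to $\bar u$ under $\kappa$. Choose $e\in\g_u$ and $f\in\g_{-u}$ with $\kappa(e,f)\neq0$. Then $[e,f]=\kappa(e,f)t_u$ and $\bar u(t_u)>0$. After scaling we have an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\g_0$. The trace of $h$ on the module $\CC f\oplus\bigoplus_{n\geq0}\g_{nu}$ is zero, which gives 1).

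The triple integrates to a homomorphism $\mathrm{SL}_2\to G^\circ$. Its diagonal torus gives $u^\vee\in X_*(Q)$ with $\bar u(u^\vee)=2$, so $Q=\ker(u)\,u^\vee(\CC^\times)$. The Weyl element of $\mathrm{SL}_2$ centralizes $\ker(u)$ and inverts $u^\vee$. It therefore normalizes $Q$, and it acts on $X_*(Q)$ as the orthogonal reflection $s_u$ in $\ker\bar u$. These reflections generate a finite group $W$.

Choose $\nu\in X_*(Q)$ on which no such $\bar u$ vanishes. Take a maximal torus containing $Q^\circ$, and a positive system for which $\nu$ is dominant. In a given $W$-orbit in $X_*(Q)$, choose $\lambda$ with $\kappa(\lambda,\nu)$ maximal. From
$$\kappa(s_u\lambda,\nu)=\kappa(\lambda,\nu)-2\,\bar u(\lambda)\bar u(\nu)/\kappa(t_u,t_u)$$
we get $\bar u(\lambda)\bar u(\nu)\geq0$ for all $u$. A positive root is either trivial on $Q^\circ$ or positive on $\nu$, so $\lambda$ is dominant. Each $G^\circ$-class contains only one dominant cocharacter, and 2) follows.
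\end{proof}

\begin{corollary}\label{co.transitive}
Let $\FF=\CC$ and $\Lambda(Q)\neq\emptyset$. Then $N_H(Q)$ is transitive on $\Lambda(Q)$ if $\Lambda(Q)$ lies in one $G^\circ$-class, and also if $N_H(Q)$ meets every component of $H$. The first condition holds whenever $H/G^\circ$ stabilizes $S$. \qed
\end{corollary}

\section{Classification of fine gradings on simple Kantor pairs}\label{s.class}

We treat the classical series first, and then the only pair with a triality symmetry. For the exceptional types we give examples of gradings before stating the classification.

\subsection{Classification for the classical types}

\begin{notation}
We describe $\lambda_S$ by its weights on the natural module of dimension $N$.
\begin{itemize}
\item $\mathsf{A}(a,b,c)$, with $a,c\geq1$, $b\geq0$ and $N=a+b+c$, is of type $A_{N-1}$. If $b>0$, the weights are $1,0,-1$ with multiplicities $a,b,c$. If $b=0$, they are $\frac12,-\frac12$ with multiplicities $a,c$.
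\item $\mathsf{O}(N,a)$ for $N\geq7$, and $\mathsf{Sp}(N,a)$ for even $N\geq4$, with $1\leq a\leq N/2$, come from $\mathfrak{so}_N$ and $\mathfrak{sp}_N$. The weights are those of $\mathsf{A}(a,N-2a,a)$.
\item $\mathsf{O}'(N)$, for even $N\geq8$, comes from $\mathfrak{so}_N$ with $S=\{\alpha_1,\alpha_{N/2}\}$. The weights are $\pm\frac32$, with multiplicity one, and $\pm\frac12$.
\end{itemize}
The coefficients of the highest roots show that these are all the pairs of types $A$, $B$, $C$, $D$. By triality, $\mathsf{O}(8,4)\cong\mathsf{O}(8,1)$ and $\mathsf{O}'(8)\cong\mathsf{O}(8,3)$, so we discard $\mathsf{O}(8,4)$ and $\mathsf{O}'(8)$.
\end{notation}

We recall from \cite{Eld10} and \cite[\S\S3--5]{EK12} the conjugacy classes of maximal quasitori of positive dimension in the complex groups $\Aut(\mathfrak{sl}_N)$ ($N\geq3$), $\PO_N$ and $\PSp_N$.

\smallskip

(I) The inner ones in $\Aut(\mathfrak{sl}_N)$ are indexed by the isomorphism classes of abelian groups $B$ of order $d$, where $N=kd$ and $k\geq2$. The case where $k=2$ and $B$ is an elementary $2$-group is omitted. The quasitorus acts on $\CC^k\otimes\CC^d$. It is generated by the diagonal matrices on the first factor and the generalized Pauli matrices attached to $B$ on the second. Its character group is $\ZZ^{k-1}\times B^2$.

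\smallskip

(II) All the others are indexed by \emph{data} $(r,q,s,\tau)$, where $r,q\geq0$, $s\geq1$, $N=(q+2s)2^r$, and $\tau$ is a multiset of $q$ elements of the symplectic space $T=\ZZ_2^{2r}$.
\begin{itemize}
\item For $\Aut(\mathfrak{sl}_N)$, the multiset is taken modulo the affine group $T\rtimes\mathrm{Sp}_{2r}(2)$.
\item For $\PO_N$ (resp.\ $\PSp_N$), identify the affine space $T$ with the set of quadratic forms polarizing to the symplectic form. Then $\tau$ consists of forms of Arf invariant $0$ (resp.\ $1$), and it is taken modulo the action of $\mathrm{Sp}_{2r}(2)$ on forms.
\end{itemize}
The identity component of the quasitorus is the image of the torus
\begin{equation}\label{eq.torus}
\{\diag(1,\dots,1,z_1,z_1^{-1},\dots,z_s,z_s^{-1})\otimes I_{2^r}\}.
\end{equation}
For $\PO_N$ and $\PSp_N$, the character group is $\ZZ^s\times\ZZ_2^{2r-2e+\max(q-1,0)}\times\ZZ_4^e$, where $e$ is the dimension of the span of the differences of elements of $\tau$. For $\Aut(\mathfrak{sl}_N)$ it is an extension of this group by $\ZZ_2$.

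\smallskip

Call a datum \emph{$a$-admissible} if $2^r\mid a$ and $a\leq2^rs$.

\begin{theorem}\label{th.classical}
The equivalence classes of fine gradings on the following pairs over $\FF$ are in bijection with the parameters indicated. The universal groups are the character groups above.
\begin{itemize}
\item[1)] For $\mathsf{A}(a,b,c)$ with $N\geq3$:
\begin{itemize}
\item[(i)] the abelian groups $B$, up to isomorphism, whose order $d$ divides $\gcd(a,b,c)$ and satisfies $p\nmid d$, except the elementary $2$-group when $b=0$ and $a=c=d$;
\item[(ii)] in addition, if $a=c$, the $a$-admissible data for $\Aut(\mathfrak{sl}_N)$.
\end{itemize}
\item[2)] For $\mathsf{O}(N,a)$ with $(N,a)\neq(8,2)$: the $a$-admissible data for $\PO_N$.
\item[3)] For $\mathsf{Sp}(N,a)$: the $a$-admissible data for $\PSp_N$.
\end{itemize}
On $\mathsf{A}(1,0,1)$ and $\mathsf{O}'(N)$, the only fine grading is the Cartan grading, that is, the one given by a maximal torus.
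\end{theorem}
\begin{proof}
Here $|\Delta_S|\leq2$, and odd torsion occurs only in (I). By Theorem~\ref{th.transfer} for $G_S$, we may assume that $\FF=\CC$. For $\mathsf{A}(1,0,1)$ the group $G_S$ is a torus. In the other cases we apply Proposition~\ref{pr.orbits} with $H=\Aut(\mathfrak{sl}_N)$, $\PO_N$ or $\PSp_N$. This group contains $G_S$, also for $\mathsf{O}(8,1)$ and $\mathsf{O}(8,3)$. The $H$-class of a cocharacter is given by its weights and multiplicities on $\CC^N$, which in type $A$ are taken up to a common shift and a sign.

We first decide when $\Lambda(Q)\neq\emptyset$. In case (I), a cocharacter of $Q$ assigns arbitrary weights to $k$ blocks of size $d$. So the condition is $d\mid\gcd(a,b,c)$. When it holds, $k=2$ means that $b=0$ and $a=c=d$.

In case (II), by \eqref{eq.torus}, a cocharacter has weight $0$ on $q$ blocks and weights $\pm n_1,\dots,\pm n_s$ on the other blocks, all of size $2^r$. In type $A$, this symmetry forces $a=c$. In 1), 2) and 3) we must have $a=2^r\,|\{i\mid n_i\neq0\}|$, so the datum is $a$-admissible. Conversely, for an $a$-admissible datum take $n_i=1$ for $a/2^r$ indices and $n_i=0$ for the rest. If $N=2a$, then $q=0$ and we take all $n_i=\frac12$ instead. For $\mathsf{O}'(N)$, some weight has multiplicity one and no weight is zero. So $r=q=0$, and $Q$ is a maximal torus.

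It remains to show that $N_H(Q)$ is transitive on $\Lambda(Q)$, for which we use Corollary~\ref{co.transitive}. It applies if $Q$ is a maximal torus or if $H/G^\circ$ stabilizes $S$. This leaves two cases. For $\mathsf{A}(a,b,c)$ with $a\neq c$, the group $Q$ is as in (I), and it is normalized by the outer automorphism $x\mapsto-x^t$. For $\mathsf{O}(2a,a)$ with $r\geq1$, the elements of $\Lambda(Q)$ differ by the signs of the $n_i$. Exchanging two dual blocks of even size $2^r$ has determinant $1$, so $\Lambda(Q)$ lies in one $G^\circ$-class.
\end{proof}

\subsection{Classification for the pair with triality}

\begin{theorem}\label{th.D4}
If $p\neq3$, the pair $\mathsf{O}(8,2)$ has six fine gradings up to equivalence. Their universal groups are
$$\ZZ^4,\quad \ZZ\times\ZZ_2^3,\quad \ZZ^3\times\ZZ_2,\quad \ZZ^2\times\ZZ_2^3,\quad \ZZ\times\ZZ_2\times\ZZ_4,\quad \ZZ^2\times\ZZ_3.$$
If $p=3$, it has only the first five.
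\end{theorem}
\begin{proof}
We have $\cV^+=\FF^2\otimes\FF^2\otimes\FF^2$, and $G_S$ acts on it faithfully as the group $(\GL_2\otimes\GL_2\otimes\GL_2)\rtimes\Sym(3)$. A maximal quasitorus $Q$ contains the scalars. Let $P$ be its image in $\PGL_2^3\rtimes\Sym(3)$, and put $P_0=P\cap\PGL_2^3$.

For commuting $x,y\in\PGL_2$, let $\beta(x,y)=\pm1$ be the commutator of their lifts to $\GL_2$. A quasitorus of $\PGL_2$ lies in a torus if $\beta$ is trivial on it. Otherwise it is conjugate to the Klein group $V_4$, on which $\beta$ is nondegenerate. Every automorphism of $V_4$ is induced by its normalizer. Since $Q$ is abelian, $\prod_i\beta(x_i,y_i)=1$ for all $x,y\in P_0$. We distinguish cases by the image of $P$ in $\Sym(3)$.

\emph{Trivial image.} The number of projections of $P$ that are Klein groups is $0$, $2$ or $3$. If it is $0$, then $Q$ is a maximal torus. If it is $2$, the two projections induce the same form on $P$, so they have the same kernel. After conjugation they coincide. Then a transposition centralizes $Q$, contrary to maximality.

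If it is $3$, then $P$ is an elementary $2$-group with three alternating forms of rank $2$ and sum zero. These must be $f\wedge g$, $f\wedge h$ and $f\wedge(g+h)$ for independent linear forms $f,g,h$. So $P\cong\ZZ_2^3$, and it is unique up to conjugacy. This group cannot be enlarged with trivial image, by what we have just shown. No element outside $\PGL_2^3$ centralizes it, because the three projections have distinct kernels. It gives $\ZZ\times\ZZ_2^3$.

\emph{Image of order $2$.} After conjugation, $P$ is generated by $P_0$ and $\gamma=(h,g,1)\rho$, where $\rho=(2\,3)$. Commutation with $\gamma$ forces the elements of $P_0$ to have the form $(x,y,y)$. Let $X$ and $Y$ be the groups formed by these $x$ and $y$. Then $g\in Y$, as $\gamma^2=(h^2,g,g)$. The commutativity of $Q$ now means that $\beta(X,X)=1$ and that $\beta(h,x)=\beta(g,y)$ for all $(x,y,y)\in P_0$. There are three possibilities.
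\begin{itemize}
\item The groups $\langle X,h\rangle$ and $Y$ lie in tori $D$ and $D'$. Conjugating by $(1,1,g')$, where $g'\in D'$ is a square root of $g$, we get $P=D\times\diag(D')\times\langle\rho\rangle$. This gives $\ZZ^3\times\ZZ_2$.
\item The group $\langle X,h\rangle$ lies in a torus $D$, and $Y=V_4$. Then $\beta(g,Y)=1$, so $g=1$ and $P=D\times\diag(V_4)\times\langle\rho\rangle$. This gives $\ZZ^2\times\ZZ_2^3$.
\item We have $\langle X,h\rangle=V_4$. Then $|X|=2$, $Y=V_4$ and $g\neq1$, and $x$ is determined by $y$. So $P\cong\ZZ_2\times\ZZ_4$, and it is unique up to conjugacy. This gives $\ZZ\times\ZZ_2\times\ZZ_4$.
\end{itemize}
Each possibility does define a quasitorus, and any larger quasitorus has the same image in $\Sym(3)$. Along the list the dimension decreases, while the number of Klein groups among $\langle X,h\rangle$ and $Y$ increases. Neither quantity can drop when the quasitorus is enlarged, so all three are maximal.

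\emph{Image of order $3$.} This requires $p\neq3$. After conjugation, $P$ contains $\gamma=(g,1,1)\sigma$, where $\sigma$ is a $3$-cycle. Then $P_0$ consists of elements $(x,x,x)$ and contains $\gamma^3=(g,g,g)$. As $\beta^3=\beta$, all these $x$ lie in a torus $D$. Conjugation by an element of $D^3$ turns $\gamma$ into $(h,h,h)\sigma$, with $h\in D$ and $h^3=g$. Thus $P=\diag(D)\times\langle\sigma\rangle$, which gives $\ZZ^2\times\ZZ_3$.
\end{proof}

\subsection{Examples of gradings of exceptional type}

In this subsection $\FF=\CC$. The constructions that follow are known; see \cite[Chapter~6]{EK13}, \cite{DE14} and \cite{Eld15}. What we need from them are the nonzero weights of $Q^\circ$ on $\g$, where $Q$ is the quasitorus of the grading. For a fine grading with infinite universal group, these weights form an irreducible root system, possibly nonreduced \cite{Eld15}. Their multiplicities are invariant under the reflections of Lemma~\ref{le.fusion}.

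Let $\cC_m$ be the Hurwitz algebra of dimension $c=2^m$, and let $\cJ_m=H_3(\cC_m)$ be the Jordan algebra of hermitian $3\times3$ matrices over it. The examples are collected in Figure~\ref{fig.lie}.

\begin{figure}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|l|l|l|l|}
\hline
 & Type & Model & Group & Roots; multiplicities & $(\dim\g^1,\dim\g^2)$\\
\hline
1 & $E_{5+m}$ & $\tits(\cC_m,\cJ_3)$ & $\ZZ_2^m\times\ZZ^4$ & $F_4$; $c,1$ & $(8+6c,1)$, $(8c,6+c)$\\
2 & $E_{5+m}$, $F_4$ & $\tits(\cC_m,\cJ_3)$ & $\ZZ_2^m\times(\ZZ\times\ZZ_2^3)$ & $BC_1$; $8c,6+c$ & $(8c,6+c)$\\
3 & $E_6$ & $\tits(\cC_3,\cJ_1)$ & $\ZZ_2^3\times\ZZ^2$ & $A_2$; $8$ & $(16,0)$, $(16,8)$\\
4 & $E_7$ & $\tits(\cC_3,\cJ_2)$ & $\ZZ_2^3\times\ZZ^3$ & $C_3$; $8,1$ & $(27,0)$, $(32,1)$, $(32,10)$\\
5 & $E_6$ & $\tits(\cC_3,\cJ_1)$ & $\ZZ^2\times\ZZ_3^2$ & $G_2$; $9,1$ & $(20,1)$\\
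6 & $E_7$ & $\tits(\cC_2,\cJ_3)$ & $\ZZ\times\ZZ_3^3$ & $A_1$; $27$ & $(27,0)$\\
7 & $E_8$ & $\tits(\cC_3,\cJ_3)$ & $\ZZ^2\times\ZZ_3^3$ & $G_2$; $27,1$ & $(56,1)$\\
\hline
8 & $E_{5+m}$ & $\kan(\cB_m)$ & $\ZZ^2\times\ZZ_2^{m+2}$ & $BC_2$; $4c,4+c,1$ & $(8+6c,1)$, $(8c,6+c)$\\
9 & $E_{5+m}$ & $\kan(\cB_m)$ & $\ZZ\times\ZZ_2^{m+4}$ & $BC_1$; $8+6c,1$ & $(8+6c,1)$\\
10 & $E_7$ & $\kan(\cB_2)$ & $\ZZ\times\ZZ_2\times\ZZ_4^2$ & $BC_1$; $32,1$ & $(32,1)$\\
11 & $E_8$ & $\kan(\cB_3)$ & $\ZZ\times\ZZ_4^3$ & $BC_1$; $56,1$ & $(56,1)$\\
\hline
\end{tabular}
\caption{Gradings on exceptional Lie algebras. Here $m=1,2,3$ and $c=2^m$; in row 2, $m=0$ gives $F_4$. Multiplicities are listed by increasing root length.}
\label{fig.lie}
\end{figure}

\begin{example}[Rows 1--7]\label{ex.tits}
The Tits construction is
$$\tits(\cC,\cJ)=\Der(\cC)\oplus(\cC'\otimes\cJ')\oplus\Der(\cJ),$$
where the primes denote traceless elements. It is graded by the product of a grading group of $\cC$ and one of $\cJ$, written in this order in the figure. On $\cC_m$ we use the Cartan grading or the Cayley--Dickson $\ZZ_2^m$-grading. On $\cJ$ we use the Cartan grading, the Pauli $\ZZ_3^2$-grading of $\cJ_1\cong M_3(\CC)^+$, or the fine gradings of $\cJ_3$ by $\ZZ\times\ZZ_2^3$ and $\ZZ_3^3$ \cite[Chapter~5]{EK13}.

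All these gradings are fine, and in each row one of $\cC'$, $\cJ'$ has zero neutral component. So the dimension of the neutral component of $\g$ is the rank of the grading group.

For a Cartan grading, the nonzero weights on $\cC'$ or $\cJ'$ are the roots of minimal length of the derivation algebra, each with multiplicity one. In row 2, the components of $\ZZ$-degrees $1$ and $2$ have dimensions $8$ and $1$ in $\cJ_3'$, and $8$ and $7$ in $\Der(\cJ_3)$. This gives the roots and multiplicities shown.
\end{example}

\begin{example}[Rows 8--11]\label{ex.kantor}
Let $J=H_4(\cC_{m-1})$, and let $\cB_m=J\oplus vJ$ be its Cayley--Dickson double \cite{AF84}. This is a structurable algebra of dimension $8+6c$ with skew part $\CC v$ and $v^2=1$, and $\kan(\cB_m)$ has type $E_{5+m}$. A $U$-grading on $J$ gives a $U\times\ZZ_2$-grading on $\cB_m$, and a $\ZZ\times U\times\ZZ_2$-grading on $\kan(\cB_m)$.

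View $J$ as the hermitian part of $M_2(\CC)\otimes M_2(\CC)\otimes\cC_{m-1}$. Give the second factor the Pauli $\ZZ_2^2$-grading and the transposition, and give the third its $\ZZ_2^{m-1}$-grading. For row 9, treat the first factor like the second. For row 8, give it the $\ZZ$-grading with $\deg E_{12}=1$ and the involution that fixes $E_{12}$ and $E_{21}$. For row 10, use the Pauli $\ZZ_4^2$-grading on $J\cong M_4(\CC)^+$.

In these three cases the neutral component of $J$ is $\CC1$, and that of $\Der(J)$ has dimension $\operatorname{rank}U$. A derivation of $\cB_m$ of neutral degree kills $v$, so it is determined by its restriction to $J$. For row 11, use the fine grading on $\cB_3$ with universal group $\ZZ_4^3$ and one-dimensional components \cite{AEK14}. Since $\kan(\cB_m)^0\cong\cB_m\oplus\Der(\cB_m)$ \cite{Al79}, in all four rows the dimension of the neutral component of $\g$ is again the rank of the grading group.

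The roots in rows 9--11 are evident. In row 8, the components of $\cB_m$ of $\ZZ$-degrees $-1,0,1$ have dimensions $4+c,4c,4+c$. They give weights $\varepsilon_1-\varepsilon_2$, $\varepsilon_1$, $\varepsilon_1+\varepsilon_2$, and $\CC v$ gives $2\varepsilon_1$. So the root system is $BC_2$, with the multiplicities shown.
\end{example}

We quote the following part of the classification over $\CC$. It is proved in \cite[Chapters~4, 5]{EK13} for $G_2$ and $F_4$, in \cite{DV16} for $E_6$, and in \cite{Yu16} for all the types $E$. See \cite{DE14,DE16} for the lists in the language of gradings.

\begin{theorem}\label{th.known}
Apart from the Cartan grading, the complex Lie algebras of types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ have respectively $0,1,6,7,6$ fine gradings with infinite universal group, up to equivalence. Their universal groups, counted with repetitions, are the groups in Figure~\ref{fig.lie}. \qed
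\end{theorem}

\begin{corollary}\label{co.models}
The gradings of Theorem~\ref{th.known} are those of Examples~\ref{ex.tits} and~\ref{ex.kantor}.
\end{corollary}
\begin{proof}
Embed the quasitorus $Q_0$ of each example in a maximal quasitorus $Q$. The dimension of the neutral component shows that $Q^\circ=Q_0^\circ$. So $Q$ has the listed roots and multiplicities, and the torsion of $X(Q)$ maps onto that of $X(Q_0)$.

Different examples on the same algebra give nonconjugate groups $Q$. Indeed, roots and multiplicities distinguish them, except for row 9 against row 10 or 11. In those cases no listed group of rank one maps onto both groups. So each grading of Theorem~\ref{th.known} is reached exactly once. Comparing the products of the orders of the torsion subgroups, we get $Q=Q_0$ in every case.
\end{proof}

\subsection{Classification for the exceptional types}

\begin{theorem}\label{th.exceptional}
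If $p\neq2,3$, the fine gradings on the simple Kantor pairs of exceptional type are, up to equivalence, the $42$ gradings whose universal groups are listed in Figure~\ref{fig.pairs}. If $p=3$, the same list holds for the pairs of types $F_4$, $E_6$, $E_7$, $E_8$, after deleting the three gradings with $3$-torsion.
\end{theorem}

\begin{figure}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|}
\hline
$\Phi$ & $S$ & $(\dim\g^1,\dim\g^2)$ & Universal groups\\
\hline
$G_2$ & $\alpha_2$ & $(4,1)$ & $\ZZ^2$\\
\hline
$F_4$ & $\alpha_1$ & $(14,1)$ & $\ZZ^4$\\
 & $\alpha_4$ & $(8,7)$ & $\ZZ^4$, $\ZZ\times\ZZ_2^3$\\
\hline
$E_6$ & $\alpha_1$ & $(16,0)$ & $\ZZ^6$, $\ZZ^2\times\ZZ_2^3$\\
 & $\alpha_2$ & $(20,1)$ & $\ZZ^6$, $\ZZ^4\times\ZZ_2$, $\ZZ^2\times\ZZ_2^3$, $\ZZ^2\times\ZZ_3^2$, $\ZZ\times\ZZ_2^5$\\
 & $\alpha_3$ & $(20,5)$ & $\ZZ^6$\\
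 & $\alpha_1,\alpha_6$ & $(16,8)$ & $\ZZ^6$, $\ZZ^4\times\ZZ_2$, $\ZZ^2\times\ZZ_2^3$ (twice), $\ZZ\times\ZZ_2^4$\\
\hline
$E_7$ & $\alpha_1$ & $(32,1)$ & $\ZZ^7$, $\ZZ^4\times\ZZ_2^2$, $\ZZ^3\times\ZZ_2^3$, $\ZZ^2\times\ZZ_2^4$, $\ZZ\times\ZZ_2^6$, $\ZZ\times\ZZ_2\times\ZZ_4^2$\\
 & $\alpha_2$ & $(35,7)$ & $\ZZ^7$\\
 & $\alpha_6$ & $(32,10)$ & $\ZZ^7$, $\ZZ^4\times\ZZ_2^2$, $\ZZ^3\times\ZZ_2^3$, $\ZZ^2\times\ZZ_2^4$, $\ZZ\times\ZZ_2^5$\\
 & $\alpha_7$ & $(27,0)$ & $\ZZ^7$, $\ZZ^3\times\ZZ_2^3$, $\ZZ\times\ZZ_3^3$\\
\hline
$E_8$ & $\alpha_1$ & $(64,14)$ & $\ZZ^8$, $\ZZ^4\times\ZZ_2^3$, $\ZZ^2\times\ZZ_2^5$, $\ZZ\times\ZZ_2^6$\\
 & $\alpha_8$ & $(56,1)$ & $\ZZ^8$, $\ZZ^4\times\ZZ_2^3$, $\ZZ^2\times\ZZ_2^5$, $\ZZ^2\times\ZZ_3^3$, $\ZZ\times\ZZ_2^7$, $\ZZ\times\ZZ_4^3$\\
\hline
\end{tabular}
\caption{Fine gradings on the exceptional simple Kantor pairs}
\label{fig.pairs}
\end{figure}

\begin{proof}
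Since $|\Delta_S|\leq2$, Theorem~\ref{th.transfer} reduces the statement to $\FF=\CC$. We apply Proposition~\ref{pr.orbits} with $H=G$. Figure~\ref{fig.pairs} lists the possible sets $S$ up to $\Delta$. Within each type they are distinguished by $(\dim\g^1,\dim\g^2)$. A maximal torus contributes one grading to each pair, by Corollary~\ref{co.transitive}, and a finite quasitorus contributes none. By Corollary~\ref{co.models}, it remains to examine the quasitori $Q$ of Figure~\ref{fig.lie}.

As $Q^\circ$ acts faithfully on $\g$, its cocharacters are the integral linear forms on the root lattice of the root system in that figure. We look for those that define a $5$-grading with $\g^1\neq0$. Up to reflections, they take the value $1$ on a set of simple roots whose coefficients in the highest root add up to $1$ or $2$, and $0$ on the other simple roots. Denote the multiplicities by $x,y,z$, in order of increasing root length. Counting roots of degrees $1$ and $2$ gives these values of $(\dim\g^1,\dim\g^2)$:
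\begin{align*}
A_1&:\ (x,0); & BC_1&:\ (x,y);\\
A_2&:\ (2x,0),\ (2x,x); & BC_2&:\ (x+2y,z),\ (2x,y+2z);\\
G_2&:\ (2x+2y,y); & F_4&:\ (6x+8y,y),\ (8x,x+6y);\\
C_3&:\ (3x+3y,0),\ (4x,y),\ (4x,x+2y).
\end{align*}
This yields the last column of Figure~\ref{fig.lie}, which tells us for which $S$ the set $\Lambda(Q)$ is nonempty.

In all these cases $S$ is $\Delta$-stable, except for the entry $(16,0)$ in row 3. There the transposition of $\cJ_1\cong M_3(\CC)^+$ induces an automorphism of $\g$ that normalizes $Q$ and inverts $Q^\circ$. It is outer, because $-\lambda_{\{\alpha_1\}}$ is $G^\circ$-conjugate to $\lambda_{\{\alpha_6\}}$. By Corollary~\ref{co.transitive}, each nonempty $\Lambda(Q)$ is therefore a single orbit. Sorting the entries by $S$ gives Figure~\ref{fig.pairs}.
\end{proof}

\begin{remark}
The Hurwitz pairs are $\mathsf{A}(1,0,1)$, $\mathsf{A}(1,1,1)$, $\mathsf{Sp}(6,2)$ and $\cV(F_4,\{\alpha_4\})$. Each of the last three has one fine grading besides the Cartan grading. It is given, respectively, by $(r,q,s)=(0,1,1)$, by $(r,q,s)=(1,1,1)$, and by row 2 of Figure~\ref{fig.lie}. This recovers the classification for pairs in \cite{AC21}, apart from $\mathsf{A}(1,1,1)$ in characteristic $3$, which is settled there and excluded here. The lines with $\g^2=0$ in Figure~\ref{fig.pairs} recover the classification for pairs in \cite{Ara17}. The two lines of type $E_8$ are the pairs of the bi-octonion algebra and of the Brown algebra.
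\end{remark}

\section{Weyl groups and induced gradings on Lie algebras}\label{s.weyl}

\begin{theorem}\label{th.weyl}
Let $\Gamma$ be a fine grading on $\cV=\cV(\Phi,S)$ with universal group $U$. Let $\widetilde\Gamma$ be its extension to $\kan(\cV)$, and let $\pi\colon U\to\ZZ$ be the homomorphism that induces the $5$-grading.\\
1) All nonzero homogeneous components of $\Gamma$ have dimension one.\\
2) We have $\cW(\Gamma)=\{w\in\cW(\widetilde\Gamma)\mid\pi w=\pi\}$. This group is isomorphic to the Weyl group of the corresponding complex grading.\\
3) The equivalence class of $\widetilde\Gamma$ determines that of $\Gamma$ among the fine gradings on $\cV$.
\end{theorem}
\begin{proof}
The map $\pi$ is dual to $\lambda_S$, and $N_{G_S}(Q)$ is the stabilizer of $\lambda_S$ in $N_G(Q)$. This gives the formula in 2). Over $\CC$, part 1) is Lemma~\ref{le.fusion}.1). Theorem~\ref{th.transfer} carries dimensions and Weyl groups over to $\FF$ when $p\nmid|\Delta_S|$.

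For $\mathsf{O}(8,2)$ and $p=3$, the proof of that theorem still matches the fine gradings over $\FF$ with the maximal tame subgroups over $\CC$. The first five complex quasitori of Theorem~\ref{th.D4} are among these subgroups. By counting, they are all of them, and the same conclusion holds.

For 3), the proofs of Theorems~\ref{th.classical} and~\ref{th.exceptional} show that a maximal quasitorus of $G$ contributes at most one grading, unless $\Phi=D_4$. On each pair of type $D_4$, inequivalent fine gradings have nonisomorphic universal groups.
\end{proof}

For instance, the Cartan grading on the octonion pair has Weyl group $W(B_3)\cong\Sym(4)\times\ZZ_2$, the stabilizer of $\lambda_{\{\alpha_4\}}$ in $W(F_4)$, in agreement with \cite{AC21}. For the classical series other than $D_4$, the groups $\cW(\widetilde\Gamma)$ are computed in \cite{EK12}.

The comparison between characteristics also applies to the Lie algebras themselves, including the gradings that do not come from any pair.

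\begin{theorem}\label{th.lie}
Let $\g$ be as in Notation~\ref{not.main}, and not of type $D_4$ if $p=3$. Up to equivalence, the fine gradings on $\g$ are in bijection with those fine gradings on the complex simple Lie algebra of the same type whose universal group has no $p$-torsion. Universal groups and Weyl groups are preserved.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{pr.aut} with Theorem~\ref{th.transfer} for $H=G$.
\end{proof}

Each complex Lie algebra of type $E$ has $14$ fine gradings \cite{DV16,Yu16,DE16}. The universal groups with odd torsion are the following:
\begin{itemize}
\item for $E_6$: $\ZZ^2\times\ZZ_3^2$, $\ZZ_3^4$, $\ZZ_2\times\ZZ_3^3$ and $\ZZ_2^3\times\ZZ_3^2$;
\item for $E_7$: $\ZZ\times\ZZ_3^3$ and $\ZZ_2^2\times\ZZ_3^3$;
\item for $E_8$: $\ZZ^2\times\ZZ_3^3$, $\ZZ_3^5$, $\ZZ_6^3$ and $\ZZ_5^3$.
\end{itemize}

\begin{corollary}
Up to equivalence, the simple Lie algebras of types $E_6$, $E_7$, $E_8$ have respectively $10,12,11$ fine gradings if $p=3$. They have $14,14,13$ if $p=5$, and $14$ each if $p\geq7$. \qed
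\end{corollary}

\section{Fine gradings on Kantor triple systems}\label{s.triple}

In \cite{AC21}, the Cartan grading on a Hurwitz triple system is obtained from the one on the pair by identifying the degrees of the two copies of each basis element. Every fine grading on a triple system of Chevalley type arises by this procedure.

\begin{theorem}
Let $\cV=\cV(\Phi,S)$, with $\cV\neq\mathsf{O}(8,2)$ if $p=3$. Consider the Kantor triple systems $\cT$ with $(\cT,\cT)\cong\cV$.\\
1) Their isomorphism classes over $\FF$ and over $\CC$ are in bijection. Up to equivalence, the fine gradings on $\cT$ correspond to those on its complex counterpart whose universal group has no $p$-torsion, and the universal groups agree.\\
2) Let $\Gamma$ be a fine grading on $\cT$. There is a fine grading on $(\cT,\cT)$, with the same homogeneous lines in both copies of $\cT$, from which $\Gamma$ and its universal group are obtained by imposing the relations $\deg(x^+)=\deg(x^-)$.
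\end{theorem}
\begin{proof}
Let $\theta_0$ be the Chevalley involution $e_\alpha\leftrightarrow e_{-\alpha}$, $\alpha\in\Pi$. The automorphisms of $\g$ that preserve or reverse the $5$-grading form the group
$$H=L_S\rtimes(\Delta_S\times\langle\theta_0\rangle),$$
to which Theorem~\ref{th.transfer} applies. The exchange of the two copies of $\cT$ extends to an involution $\theta\in H\setminus G_S$. Conversely, such an involution defines the triple product $[[x,\theta y],z]$ on $\g^1$. In this way, isomorphism classes of triple systems correspond to conjugacy classes of involutions in $H\setminus G_S$. Moreover, $\AAut(\cT)=C_{G_S}(\theta)$, which is smooth as $p\neq2$.

1) The subgroup $G_S$ is the kernel of a sign character of $H$ defined over $\ZZ$. So Proposition~\ref{pr.lift} with $U=\ZZ_2$ gives the first claim. A diagonalizable subgroup of $H$ containing $\theta$ has the form $Q\times\langle\theta\rangle$ with $Q\leq\AAut(\cT)$, and it is maximal exactly when $Q$ is. Thus fine gradings with universal group $U$ are described by the embeddings $\DD(U)\times\DD(\ZZ_2)\to H$ with maximal image that send the first factor into $G_S$ and the generator of the second to a conjugate of $\theta$. These embeddings are taken up to conjugacy and up to $\Aut(U)$. By naturality and the proof of Theorem~\ref{th.transfer}, the bijection of Proposition~\ref{pr.lift} preserves all these conditions.

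2) Let $Q\leq\AAut(\cT)$ correspond to $\Gamma$. It is a quasitorus by Lemma~\ref{le.centralizer}.1). Among the $\theta$-stable quasitori of $G_S$ containing $Q$, choose $Q'$ of largest dimension. The involution $\theta$ normalizes a maximal torus of the reductive group $C_{G_S}(Q')^\circ$ \cite[7.5]{Ste68}. This torus must be $Q'^\circ$, so $C_{G_S}(Q')^\circ=Q'^\circ$. Hence only finitely many quasitori contain $Q'$, and we may take $Q'$ maximal among the $\theta$-stable ones.

Put $C=C_{G_S}(Q')$. By Lemma~\ref{le.centralizer}.2), $\langle Q',c\rangle$ is a quasitorus for every $c\in C$. The element $c'=c^{-1}\theta c\theta$ of $C$ is inverted by $\theta$. So $\langle Q',c'\rangle$ is $\theta$-stable, and $c'\in Q'$. Then $\langle Q',c\rangle$ is $\theta$-stable too, and $c\in Q'$. Thus $C=Q'$, and $Q'$ defines a fine grading on $\cV$ whose components are permuted by $\theta$. They are lines by Theorem~\ref{th.weyl}. Finally, $Q=(Q')^\theta$ by the maximality of $Q$. Therefore $X(Q)=X(Q')/(1-\theta)X(Q')$, which is the assertion.
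\end{proof}

\begin{remark}
Part 2) shows that the gradings of Section~\ref{s.class} produce all fine gradings on these triple systems. It does not say which of the resulting coarsenings are fine, or when two of them are equivalent. We leave these questions open.
\end{remark}

\end{document}
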